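\documentclass[11pt]{amsproc}
\usepackage{amsmath,amssymb}

\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,{\rm d}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]

\begin{document}

\title[Pointwise proofs of smoothness estimates in $L_p$]{Pointwise proofs of the estimates of a function by the smoothness of its derivative in $L_p$, $0<p<1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{41A17, 41A25, 42A10, 46E35}
\keywords{$L_p$ with $0<p<1$, finite differences, moduli of smoothness, Sobolev embedding, best approximation}

\begin{abstract}
Kolomoitsev proved that if $0<p<1$, $k,r\in\N$, and $f^{(r-1)}$ is absolutely continuous, then
$$
\omega_{r+k}(f,\delta)_p\le C\delta^{r+\frac1p-1}
\left(\int_0^\delta\frac{\omega_k(f^{(r)},t)_p^p}{t^{2-p}}\dd t\right)^{1/p}.
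$$
We give a one-page proof of this inequality, in its general two-term form, for the circle and the interval at once. The proof uses Chebyshev's inequality and Fubini's theorem, and no approximation theory. We also give a short self-contained proof of the companion inequality for best trigonometric approximation.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $A$ is either a compact interval $[a,b]$ or the circle $\T$. Functions on $\T$ are regarded as $2\pi$-periodic functions on $\R$, and $\|f\|_p^p=\int_A|f|^p$. For $\ell\ge0$ put $A_\ell=[a,b-\ell]$ in the first case (this set is empty if $\ell>b-a$) and $A_\ell=\T$ in the second. Differences and moduli of smoothness are
$$
\Delta_h^kf(x)=\sum_{j=0}^k(-1)^j\binom kj f(x+jh),\qquad
\omega_k(f,\delta)_p=\sup_{0<h\le\delta}\|\Delta_h^kf\|_{L_p(A_{kh})}.
$$

If $F^{(r-1)}$ is absolutely continuous between $x$ and $x+rh$, then $r$ applications of the fundamental theorem of calculus give
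\begin{equation}\label{rep}
\Delta_h^rF(x)=(-h)^r\int_{[0,1]^r}F^{(r)}\big(x+h(v_1+\dots+v_r)\big)\dd v .
\end{equation}
For $p\ge1$, this formula and Minkowski's integral inequality yield the classical bound $\omega_{r+k}(f,\delta)_p\le\delta^r\omega_k(f^{(r)},\delta)_p$; see \cite[Ch.~2]{DL}.

For $0<p<1$ both Minkowski's inequality and the bound fail \cite[p.~188]{PP}. Estimates in the opposite direction survive, as Ditzian and Tikhonov \cite{DT07} showed. The correct replacement for the direct bound was found by Kolomoitsev \cite[Theorems~2.4 and~3.4]{K}: one has to add an integral of a modulus of $f^{(r)}$ against the weight $t^{p-2}$. This is Theorem~\ref{thm:mod} below. He also showed that the exponent of the weight cannot be improved \cite[Section~2.3]{K}.

The proof in \cite{K} passes through best approximation. On the circle it starts with an estimate of $E_n(f)_p$ by the numbers $E_\nu(f^{(r)})_p$, which is Theorem~\ref{thm:app} below. That estimate rests on Jackson's theorem in $L_p$, the Stechkin--Nikolskii and Nikolskii inequalities, and a sharp bound for $\omega_r(f,\lambda\delta)_p$. It is combined with an inverse theorem of Ivanov \cite{I} to get simultaneous approximation, from which the inequality for moduli follows. On the interval the chain is rebuilt with splines. The extension to fractional orders by Kolomoitsev and Lomako \cite{KL} also relies on inequalities for trigonometric polynomials. We know of no earlier proof that avoids approximation.

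Our proof stays with formula \eqref{rep}. That formula bounds a difference of $f$ by the $L_1$ norm of a difference of $f^{(r)}$ on a short interval. It therefore suffices to bound the $p$th power of a local $L_1$ norm by integrals of $p$th powers, and Lemma~\ref{lem:loc} does this.

The statement of that lemma is not new in substance. It is a local form of the embedding $B_{p,p}^{1/p-1}\subset L_1$, that is, an inequality of Ul'yanov type, and such results are usually derived by polynomial or spline approximation \cite{DP,DT05}. We prove it by adapting the pointwise proof of the fractional Sobolev inequality that we recall as due to H.~Brezis (see, e.g., \cite[Ch.~15]{P}). His idea is to compare $G(x)$ with the values of $G$ within a distance chosen separately for each $x$. What we add is the adaptation to an interval, to $p<1$ and to differences of any order, and the observation that Kolomoitsev's theorem then follows by one integration.

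Section~\ref{sec:mod} contains the complete proof of the inequality for moduli. Section~\ref{sec:app} is independent of it and proves the inequality for $E_n(f)_p$, again through a pointwise bound by an $L_1$ norm. Neither proof relies on a result from the cited works. We do not treat fractional orders, or the results of \cite{K} on best approximation by splines and algebraic polynomials and on Ditzian--Totik moduli.

From now on $0<p<1$, and the inequality $(\sum a_j)^p\le\sum a_j^p$ for $a_j\ge0$ is used without comment. The letter $C$, and the constants implied by $\asymp$, may depend on $p,k,r,m$ only.

\section{Periodic and non-periodic moduli of smoothness}\label{sec:mod}

The following theorem contains Theorems~2.4 and~3.4 of \cite{K}, with an explicit constant.

\begin{theorem}\label{thm:mod}
Let $A=\T$ or $A=[a,b]$, let $0<p<1$ and $k,r,m\in\N$, and suppose that $f^{(r-1)}$ is absolutely continuous on $A$. Then, for all $\delta>0$,
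\begin{equation}\label{main}
\omega_{r+k}(f,\delta)_p^p\le C\delta^{rp}\left(\omega_k(f^{(r)},\delta)_p^p
+\delta^{1-p}\int_0^\delta\frac{\omega_m(f^{(r)},t)_p^p}{t^{2-p}}\dd t\right),
\end{equation}
and one may take $C=rm2^{k+m+5}$.
\end{theorem}

A single lemma is needed.

\begin{lemma}\label{lem:loc}
Let $I$ be a compact interval of length at least $h>0$, and let $G\in L_1(I)$. Then
$$
\left(\int_I|G|\right)^p\le m2^{m+5}\left(h^{p-1}\int_I|G|^p
+\int_0^h\|\Delta_t^mG\|_{L_p(I_{mt})}^p\frac{{\rm d}t}{t^{2-p}}\right).
$$
\end{lemma}

\begin{proof}
We may assume that $G$ is a finite Borel function and that $M=\int_I|G|>0$. For $x\in I$ put
$$
D(x)=\int_{\{|t|\le h,\ x+mt\in I\}}|\Delta_t^mG(x)|^p\,|t|^{p-2}\dd t .
$$
We claim that, for every $x\in I$,
\begin{equation}\label{point}
M^{p-1}|G(x)|\le 2^{m+2}\big(2m\,h^{p-1}|G(x)|^p+4D(x)\big).
\end{equation}
Integrating \eqref{point} over $I$ gives the lemma. Indeed, the left side integrates to $M^p$, and since $|\Delta_{-t}^mG(x)|=|\Delta_t^mG(x-mt)|$,
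$$
\int_ID=2\int_0^h\|\Delta_t^mG\|_{L_p(I_{mt})}^p\,t^{p-2}\dd t.
$$

To prove \eqref{point}, suppose that $G(x)\ne0$ and set $\rho=2^{m+2}M/|G(x)|$. Then
\begin{equation}\label{rho}
M^{p-1}|G(x)|\le2^{m+2}\rho^{p-1}|G(x)|^p .
\end{equation}
If $\rho\ge h/(2m)$, this already gives \eqref{point}. Otherwise $I$ contains $[x,x+m\rho]$ or $[x-m\rho,x]$, and by symmetry we may assume the former. The function $S(t)=\sum_{j=1}^m\binom mj|G(x+jt)|$ satisfies
$$
\int_0^\rho S(t)\dd t\le 2^mM=\frac{\rho\,|G(x)|}4 .
$$
By Chebyshev's inequality, $S(t)\le|G(x)|/2$ on a subset of $(0,\rho)$ of measure at least $\rho/2$. On this subset $|\Delta_t^mG(x)|\ge|G(x)|-S(t)\ge|G(x)|/2$. Hence
$$
D(x)\ge\frac\rho2\left(\frac{|G(x)|}2\right)^p\rho^{p-2}\ge\frac14\rho^{p-1}|G(x)|^p,
$$
and \eqref{point} again follows from \eqref{rho}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mod}]
Fix $0<h\le\delta$ and let $G=\Delta_h^kf^{(r)}$. Apply \eqref{rep} to $F=\Delta_h^kf$ and integrate first in $v_1$. This gives
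$$
|\Delta_h^{r+k}f(x)|\le h^{r-1}\int_x^{x+rh}|G(y)|\dd y,\qquad x\in A_{(r+k)h}.
$$
Raise this to the power $p$, apply Lemma~\ref{lem:loc} with $I=[x,x+rh]$, and integrate over $x\in A_{(r+k)h}$. For $H\ge0$ and $0\le\ell\le rh$, Fubini's theorem gives
$$
\int_{A_{(r+k)h}}\int_0^{rh-\ell}H(x+u)\dd u\dd x\le rh\int_{A_{kh+\ell}}H .
$$
Using this with $\ell=0$ and $\ell=mt$, we obtain
\begin{multline*}
\|\Delta_h^{r+k}f\|_{L_p(A_{(r+k)h})}^p\\
\le rm2^{m+5}h^{rp}\left(\|G\|_{L_p(A_{kh})}^p
+h^{1-p}\int_0^h\|\Delta_t^mG\|_{L_p(A_{kh+mt})}^p\frac{{\rm d}t}{t^{2-p}}\right).
\end{multline*}
Here $\|G\|_{L_p(A_{kh})}\le\omega_k(f^{(r)},\delta)_p$. Since $\Delta_t^mG=\Delta_h^k\Delta_t^mf^{(r)}$, we also have
$$
\|\Delta_t^mG\|_{L_p(A_{kh+mt})}^p\le2^k\omega_m(f^{(r)},t)_p^p.
$$
Taking the supremum over $h\le\delta$ gives \eqref{main}.
\end{proof}

For $m=k$ the integral in \eqref{main} absorbs the other term.

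\begin{corollary}
For $f$ as in Theorem~\ref{thm:mod} and all $\delta>0$,
$$
\omega_{r+k}(f,\delta)_p\le C\delta^{r+\frac1p-1}
\left(\int_0^\delta\frac{\omega_k(f^{(r)},t)_p^p}{t^{2-p}}\dd t\right)^{1/p}.
$$
\end{corollary}

\begin{proof}
Let $g=f^{(r)}$. The identity $\Delta_{2t}^kg(x)=\sum_{j=0}^k\binom kj\Delta_t^kg(x+jt)$ gives
$$
\omega_k(g,\delta)_p^p\le2^k\omega_k(g,\delta/2)_p^p
\le2^{k+1}\delta^{1-p}\int_{\delta/2}^\delta\frac{\omega_k(g,t)_p^p}{t^{2-p}}\dd t .
$$
Insert this into \eqref{main} with $m=k$.
\end{proof}

\section{Best approximation by trigonometric polynomials}\label{sec:app}

Now $A=\T$. Write $\mathcal T_n$ for the span of $e^{ijx}$, $|j|\le n$, and put $E_n(f)_p=\inf_{T\in\mathcal T_n}\|f-T\|_p$. For real $f$, taking real parts shows that real polynomials give the same infimum. The next statement is Theorem~2.1 of \cite{K}. It was not needed above, but it too has a direct proof.

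\begin{theorem}\label{thm:app}
Let $0<p<1$ and $r\in\N$, and suppose that $f^{(r-1)}$ is absolutely continuous on $\T$. Then, for all $n\in\N$,
\begin{equation}\label{app}
E_n(f)_p^p\le\frac C{n^{rp}}\left(E_n(f^{(r)})_p^p
+n^{p-1}\sum_{\nu=n+1}^\infty\nu^{-p}E_\nu(f^{(r)})_p^p\right).
\end{equation}
\end{theorem}

We combine two classical devices: the Jackson--Stechkin operator \cite[Ch.~7]{DL}, and Nikolskii's inequality applied to the product of a kernel and a polynomial (used, for instance, in \cite[Section~3]{KL}). The first lemma is the only case of Nikolskii's inequality that we need.

\begin{lemma}\label{lem:nik}
If $N\in\N$ and $T\in\mathcal T_N$, then $\|T\|_1^p\le N^{1-p}\|T\|_p^p$.
\end{lemma}

\begin{proof}
Each Fourier coefficient of $T$ has modulus at most $\|T\|_1/(2\pi)$, so $\|T\|_\infty\le N\|T\|_1$. Therefore $\|T\|_1\le\|T\|_\infty^{1-p}\|T\|_p^p\le N^{1-p}\|T\|_1^{1-p}\|T\|_p^p$.
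\end{proof}

Next we choose a kernel without zeros. Let $s=r+\lceil1/p\rceil$ and $N=\lfloor n/s\rfloor+1$, and put
$$
Q(u)=\left(\frac1N\sum_{j=0}^{N-1}e^{-j/N}e^{iju}\right)^{s}
=\left(\frac{1-e^{-1+iNu}}{N(1-e^{-1/N+iu})}\right)^{s}.
$$
The frequencies of $Q$ lie in $[0,n]$. We have $N\asymp n$, $|1-e^{-1+iNu}|\asymp1$, and
$$
|1-e^{-1/N+iu}|^2=(1-e^{-1/N})^2+4e^{-1/N}\sin^2(u/2).
$$
Consequently, as $sp>1$,
\begin{equation}\label{Q}
|Q(u)|\asymp(1+n|u|)^{-s}\quad(|u|\le\pi),\qquad
\|Q\|_p^p\asymp\|Q\|_2^2\asymp\frac1n .
\end{equation}

\begin{lemma}\label{lem:jack}
Let $f$ be as in Theorem~\ref{thm:app}. For each $U\in\mathcal T_n$ there is $T\in\mathcal T_n$ such that, for all $x$,
$$
|f(x)-T(x)|\le Cn^{1-r}\int_\T|Q(u)|\,|(f^{(r)}-U)(x+u)|\dd u .
$$
\end{lemma}

\begin{proof}
The function $J=|Q|^2/\|Q\|_2^2$ belongs to $\mathcal T_n$ and has integral $1$. By \eqref{Q}, $0\le J(y)\le Cn(1+n|y|)^{-2s}$ for $|y|\le\pi$. Put $G=f^{(r)}-U$ and define $T$ by
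$$
f(x)-T(x)=\int_{-\pi}^\pi J(y)(-y)^r\int_{[0,1]^r}G\big(x+y(v_1+\dots+v_r)\big)\dd v\dd y .
$$
The contribution of $U$ to the right side is an integral of translates of $U$, so it lies in $\mathcal T_n$. By \eqref{rep}, the contribution of $f^{(r)}$ is
$$
\int_{-\pi}^\pi J(y)\Delta_y^rf(x)\dd y
=f(x)+\sum_{j=1}^r(-1)^j\binom rj\int_{-\pi}^\pi J(y)f(x+jy)\dd y .
$$
The $l$th Fourier coefficient of the last integral is $\widehat f(l)\int_\T J(y)e^{iljy}\dd y$, which vanishes for $|l|>n$. Thus $T\in\mathcal T_n$.

Integrating first in $v_1$ and then changing the order of integration, we get
\begin{align*}
|f(x)-T(x)|&\le\int_{-\pi}^\pi J(y)|y|^{r-1}\int_{|u|\le r|y|}|G(x+u)|\dd u\dd y\\
&=\int_{-r\pi}^{r\pi}|G(x+u)|\int_{|u|/r\le|y|\le\pi}J(y)|y|^{r-1}\dd y\dd u .
\end{align*}
The inner integral in the last line is at most $Cn^{1-r}(1+n|u|)^{r-2s}$. This in turn is at most $Cn^{1-r}|Q(u)|$ for every real $u$, by \eqref{Q}, periodicity, and $s\ge r$. Since $[-r\pi,r\pi]$ consists of $r$ periods, the lemma follows.
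\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:app}]
Put $g=f^{(r)}$. For $\mu\ge0$ let $U_\mu\in\mathcal T_{2^\mu n}$ be a best approximation to $g$ in $L_p$, and let $W_\mu=U_{\mu+1}-U_\mu$. Then $\|W_\mu\|_p^p\le2E_{2^\mu n}(g)_p^p$. Since $U_\mu\to g$ in $L_p$, a subsequence converges almost everywhere, and hence $|g-U_0|\le\sum_{\mu\ge0}|W_\mu|$ almost everywhere.

Take $T$ from Lemma~\ref{lem:jack} with $U=U_0$. For fixed $x$, the function $u\mapsto Q(u)W_\mu(x+u)$ belongs to $\mathcal T_{2^{\mu+2}n}$. So Lemma~\ref{lem:nik} gives
\begin{align*}
|f(x)-T(x)|^p&\le Cn^{p-rp}\sum_{\mu=0}^\infty\left(\int_\T|Q(u)W_\mu(x+u)|\dd u\right)^p\\
&\le Cn^{p-rp}\sum_{\mu=0}^\infty(2^\mu n)^{1-p}\int_\T|Q(u)|^p|W_\mu(x+u)|^p\dd u .
\end{align*}
Integrating in $x$ and using \eqref{Q}, we find
$$
E_n(f)_p^p\le Cn^{-rp}\,n^{p-1}\sum_{\mu=0}^\infty(2^\mu n)^{1-p}E_{2^\mu n}(g)_p^p .
$$
The term $\mu=0$ gives the first term of \eqref{app}. For $\mu\ge1$, the monotonicity of $E_\nu(g)_p$ gives
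$$
(2^\mu n)^{1-p}E_{2^\mu n}(g)_p^p\le2\sum_{2^{\mu-1}n<\nu\le2^\mu n}\nu^{-p}E_\nu(g)_p^p ,
$$
and summing over $\mu$ yields the second.
\end{proof}

\end{document}
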